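# A short proof of synchronization for the nudged barotropic Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl showed that dissipative solutions of a nudged barotropic Navier–Stokes system synchronize with any bounded, initially regular observed solution. We give a simpler proof of this theorem. One pointwise inequality reduces the whole error analysis to a single linear Gronwall inequality. The regularity of the observed solution, which the original proof imports, is derived here from classical linear estimates without differentiating the momentum equation. The proof also gives a sharper error bound and covers every adiabatic exponent $\gamma>1$.

## 1. Setting and results

### 1.1. The problem

We use the setting of [F]. Let $\Omega\subset\mathbb R^3$ be a bounded $C^4$ domain and let $T^-<0<T<T^+$. Unlabelled integrals are over $\Omega$, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. For $\mu>0$ and $\mu+\lambda\ge0$, put
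$$\mathbb S(\nabla u)=\mu\big(\nabla u+\nabla u^\top-\tfrac23\operatorname{div}u\,\mathbb I\big)+\lambda\operatorname{div}u\,\mathbb I,\qquad Lu=\operatorname{div}\mathbb S(\nabla u).$$
For $u\in H^1_0$,
$$Q(u):=\int\mathbb S(\nabla u):\nabla u=\mu\|\nabla u\|_2^2+(\lambda+\tfrac\mu3)\|\operatorname{div}u\|_2^2\ge\tfrac\mu3\|\nabla u\|_2^2 .$$

The pressure $p$ and its potential $P$ satisfy $\rho P'-P=p$, $p(0)=P(0)=0$, and $p'>0$ on $(0,\infty)$. The functions $p$ and $P-ap$ are convex for some $a>0$, and $p(\rho)\ge\underline p\,\rho^\gamma>0$ for $\rho\ge1$. We assume
$$\gamma>1,\qquad \alpha:=\min\{\gamma,2\}-1,\qquad \max\{8,3/\alpha\}\le q<\infty. \tag{1}$$

The *observed solution* $(r,U)$ is a finite-energy weak solution on $(T^-,T^+)$ of
$$\partial_tr+\operatorname{div}(rU)=0,\qquad \partial_t(rU)+\operatorname{div}(rU\otimes U)+\nabla p(r)=LU+rg,\qquad U|_{\partial\Omega}=0. \tag{2}$$
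The functions $r\ge0$, $U$ and $g$ are bounded. Set
$$D(t)=\|r(t)\|_{W^{1,q}}+\|1/r(t)\|_\infty+\|U(t)\|_{W^{2-2/q,q}}.$$
The initial state satisfies the no-slip condition and $D(T^-)<\infty$. Put
$$\|{\rm data}\|=\inf_{[T^-,0]}D+\|r\|_{L^\infty}+\|U\|_{L^\infty}+\|g\|_{L^\infty}+(T^+-T^-).$$

Partition $[0,T]\times\overline\Omega$ into cells of diameter at most $\delta$, and choose a point in each cell. The *samples* $\sigma=I_\delta[r]$ and $V=I_\delta[U]$ are constant on each cell and agree with $r$ and $U$ at the chosen point. (We shall see that $r$ and $U$ are continuous.) Write $\Lambda=\Lambda_\varrho>0$ and $K=\Lambda_{\mathbf u}>0$ for the nudging parameters, and $\mathbf 1=\mathbf 1_{(0,T)}(t)$.

A *dissipative solution* of the nudged system on $(0,T^+)$ consists of a density $\rho\ge0$, a velocity $u\in L^2_tH^1_0$, and a positive semidefinite matrix measure $R\in L^\infty_t\mathcal M(\overline\Omega)$. The functions $\rho$ and $\rho u$ are weakly continuous in time, and $E=\frac12\rho|u|^2+P(\rho)$ lies in $L^\infty_tL^1$. With $d(t)=a\operatorname{tr}R(t)(\overline\Omega)$, one requires
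$$\partial_t\rho+\operatorname{div}(\rho u)=-\mathbf 1\Lambda(\rho-\sigma), \tag{3}$$
$$\partial_t(\rho u)+\operatorname{div}\big(\rho u\otimes u+p(\rho)\mathbb I+R\big)=Lu+\rho g-\mathbf 1K(1+\rho)(u-V), \tag{4}$$
$$\begin{aligned}\frac{d}{dt}\Big(\int E+d\Big)+Q(u)\le{}&\int\rho g\cdot u-\mathbf 1K\int(1+\rho)(u-V)\cdot u\\&-\mathbf 1\Lambda\Big(\int\big[\tfrac12(\sigma-\rho)|u|^2+P(\rho)-P(\sigma)\big]+d\Big).\end{aligned} \tag{5}$$
The initial momentum is zero, and the initial density $\rho_0$ is the mean of $r(T^-)$. The test functions for (3), (4) and (5) lie in $C^1_c([0,T^+)\times\overline\Omega)$, $C^1_c([0,T^+)\times\Omega)$ and $C^1_c[0,T^+)$ respectively, the last being nonnegative. The differential inequalities derived from (5) are meant in the same sense, initial values included.

This is [F, Definition 2.1] with terms collected. The term $\Lambda d$ is misprinted there without its test function. Read literally, that would force $d=0$ on $(0,T)$, a special case of (5).

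Finally, put
$$w=u-U,\qquad H(\rho|r)=P(\rho)-P(r)-P'(r)(\rho-r),$$
$$e=\tfrac12\rho|w|^2+H(\rho|r),\qquad \mathcal E=\int e+d.$$

### 1.2. Results

All constants may depend on $\Omega$, $\mu$, $\lambda$, $q$ and the pressure law.

**Theorem 1.** *Assume (1) and fix $\theta\in(0,1)$. There is $C\ge1$, depending only on $\theta$ and, non-decreasingly, on $\|{\rm data}\|$, with the following property. If $K\ge C\Lambda$, every dissipative solution satisfies*
$$\mathcal E(t)\le C\Big[\exp\big(-\theta\Lambda\min\{t,T\}\big)+\frac{\delta K}{\Lambda}\Big]\qquad\text{for a.e. }t\in(0,T^+). \tag{6}$$

**Theorem 2 (Feireisl's theorem).** *Assume (1). There is a non-decreasing $\Gamma:(0,\infty)\to[1,\infty)$ such that $\operatorname{ess\,sup}_{[T,T^+]}\mathcal E<\varepsilon$ whenever, with $\Gamma=\Gamma(\|{\rm data}\|)$,*
$$\big[\Lambda^{-1}+\exp(-\Lambda T)\big]\Gamma<\varepsilon,\qquad K\ge\Gamma\Lambda,\qquad\delta K\Gamma\le1 .$$

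*Proof from Theorem 1.* Take $\theta=\frac12$ and $\Gamma=C(1+1/T)$. Since $\delta K\le1$ and $\exp(-\Lambda T/2)\le1/(\Lambda T)$, (6) gives $\mathcal E\le\Gamma/\Lambda<\varepsilon$ a.e. on $[T,T^+]$. ∎

The appendix, which is not needed for Theorems 1 and 2, shows that $\Gamma$ can also be chosen independently of $T$.

### 1.3. Previous work and what is new

Theorem 2 is [F, Theorem 2.2], proved there for $\gamma>\frac65$ and $q>\max\{12,\frac{6\gamma}{5\gamma-6}\}$. These hypotheses imply (1). Indeed, $3/\alpha\le12$ if $\gamma\ge\frac54$, and $3/\alpha<15<\frac{6\gamma}{5\gamma-6}$ otherwise. The theorem builds on the analysis of nudging in [AOT], the relative energy method [FJN] and the dissipative solutions of [AFN].

I know of no proof other than that of [F]. It has two parts, and we simplify both.

**The error estimate.** In [F, §§3.2–5], small and large densities are estimated separately. The assimilation and forecast periods are treated by different arguments. The first produces a sublinear power of $\mathcal E$. The second produces a superlinear power and needs a smallness condition.

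We keep the relative energy but replace these estimates by the pointwise inequality (9). Every term is then linear in $\mathcal E$, and one application of Gronwall's lemma covers both periods. This is Section 2. A reader who grants the regularity result quoted in [F] needs nothing else.

**Regularity of the observed solution.** This is imported in [F, Proposition 3.1] from [ABCF], which continues the line of [SWZ]. That paper treats the heat-conducting system with a time-independent potential force. It takes the material derivative of the momentum equation, following Hoff [H], and passes through three classes of strong solutions.

Section 3 proves the required barotropic statement directly, in one class of solutions and for bounded measurable $g$. The new observation is that the time integral of $\nabla U$ along a trajectory is, in a suitable time variable, Hölder continuous with exponent greater than $\frac12$. This is enough to control the deformation of the flow.

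Two improvements come for free. The bound (6) has no term $1/\Lambda$ that persists as $\delta\to0$. Also, all $\gamma>1$ are covered without the $W^{3,2}$ data suggested for that purpose in [F].

## 2. The error estimate

Call a solution of (2) *strong* on a compact interval $I$ if
$$\|(r,U)\|_I:=\sup_ID+\|\partial_tU\|_{L^q(I\times\Omega)}+\|\nabla^2U\|_{L^q(I\times\Omega)}<\infty .$$
Since $q>5$, this norm controls $U$ in $C(I;C^1(\overline\Omega))$, and hence $\partial_tr$ in $L^\infty_tL^q$. We write $\dot f=\partial_tf+U\cdot\nabla f$, and we use the Gagliardo–Nirenberg inequality
$$\|f\|_\infty\le C\|f\|_s^{1-3/s}\|f\|_{W^{1,s}}^{3/s}\qquad(s>3). \tag{7}$$

**Proposition 3.** *Let $(r,U)$ be strong on $I=[0,T^+]$, and let $\|(r,U)\|_I$, $T^+$ and $\rho_0$ be at most $M$. Then the conclusion of Theorem 1 holds with $C=C(M,\theta)$.*

*Proof.* By Morrey's inequality and (7), $r$ and $U$ are Hölder continuous with exponent $1-\frac3q$ in space and $(1-\frac1q)(1-\frac3q)>\frac12$ in time. Together with (3), integrated over $\Omega$, this gives
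$$\eta:=\|\sigma-r\|_{L^\infty}+\|V-U\|_{L^\infty}\le C\sqrt\delta,\qquad\int\rho\le M|\Omega|. \tag{8}$$

**Step 1: a pointwise inequality.** Convexity and growth of $p$ give
$$P''(y)=p'(y)/y\ge p(y)/y^2\ge c\,y^{\alpha-1}\qquad\text{for }y\ge1/(2M).$$
In Taylor's formula $H(\rho|r)=(\rho-r)^2\int_0^1(1-\tau)P''(r+\tau(\rho-r))\,d\tau$, keep only $\tau\le\frac12$. The argument of $P''$ then lies in $[1/(2M),M+\rho]$. Hence, for all $\rho\ge0$,
$$\boxed{(\rho-r)^2\le C(1+\rho)^{1-\alpha}\,e.} \tag{9}$$

**Step 2: the relative energy inequality.** We test (3) with $\frac12|U|^2-P'(r)$ and (4) with $U$.

These functions are admissible. By (9), $\rho\in L^\infty_tL^{1+\alpha}$. Since $q\ge2+2/\alpha$, both $\rho$ and $\rho u$ lie in $L^\infty_tL^{q'}$. The test functions lie in $W^{1,q}(I\times\Omega)$ and $\nabla U$ is continuous, so we may mollify them. Cutting $U$ off near $\partial\Omega$ keeps its gradient bounded, because $|U|\le C\operatorname{dist}(\cdot,\partial\Omega)$. Dominated convergence then removes the cut-off, with $R$ integrated over the open set $\Omega$.

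Leaving the nudging terms aside for a moment, we obtain
$$\frac d{dt}\int\rho\big(\tfrac12|U|^2-u\cdot U\big)=-\int\rho\,(w\cdot\dot U+g\cdot U)-\int\nabla U:\big(\rho w\otimes w+p(\rho)\mathbb I+R-\mathbb S(\nabla u)\big),$$
$$\frac d{dt}\int\big(p(r)-\rho P'(r)\big)=\int\big(p(r)+p'(r)(\rho-r)\big)\operatorname{div}U-\int\rho w\cdot\nabla P'(r).$$
The second identity uses $\dot r=-r\operatorname{div}U$. The two integrands on the left sum to $e-E$.

Put $b=LU/r$ and $\pi=p(\rho)-p(r)-p'(r)(\rho-r)$. Then
$$\dot U+\nabla P'(r)-g=b,\qquad \int\mathbb S(\nabla u):\nabla w=Q(w)-\int rb\cdot w.$$
Adding the two identities to (5), we find
$$\mathcal E'+Q(w)\le-\int\nabla U:(\rho w\otimes w+\pi\mathbb I+R)-\int(\rho-r)\,b\cdot w+\mathbf 1\Big(\int N-\Lambda d\Big). \tag{10}$$
The initial value is the relative energy of the initial data, which is at most $C$. The function $N$ collects the nudging terms of (3)–(5):
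$$N=-K(1+\rho)(w+U-V)\cdot w+\Lambda(\rho-\sigma)\big(\tfrac12|w|^2+U\cdot w\big)-\Lambda H(\rho|r)+\Lambda H(\sigma|r).$$

**Step 3: linear bounds.** Convexity of $p$ and $P-ap$ gives $0\le a\pi\le H(\rho|r)$. So the first term on the right of (10) is at most $C\mathcal E$.

For the second term, (9) and $\rho|w|^2\le2e$ give
$$|\rho-r||w|\le C\big(e^{1/2}|w|+e^{1-\alpha/2}|w|^\alpha\big).$$
For $\beta\in\{1,\alpha\}$ we have $3/\beta\le q$. The inequalities of Hölder, Sobolev and Young therefore give
$$C\int|b|\,e^{1-\beta/2}|w|^\beta\le C\|b\|_{3/\beta}\,\mathcal E^{1-\beta/2}\|w\|_6^\beta\le\tfrac14Q(w)+C(1+\|b\|_q^2)\,\mathcal E .$$

In $N$ we use
$$-(w+U-V)\cdot w\le\tfrac12(\eta^2-|w|^2),\qquad\tfrac12(\rho-\sigma)|w|^2-H(\rho|r)\le\rho|w|^2-e,\qquad H(\sigma|r)\le C\eta^2.$$
Let $\chi=C(1+\|b\|_q^2)$, so that $\|\chi\|_{L^1(I)}\le C$. For $K\ge\Lambda$, (8) and (10) now yield
$$\mathcal E'+\tfrac12Q(w)\le\chi\mathcal E+\mathbf 1\Big[-\Lambda\mathcal E+CK\delta-\big(\tfrac K2-\Lambda\big)\int(1+\rho)|w|^2+\Lambda\int(\rho-\sigma)U\cdot w\Big]. \tag{11}$$
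By (9) again,
$$|(\rho-\sigma)U\cdot w|\le C\big(\sqrt{(1+\rho)e}+\eta\big)|w|\le(1-\theta)e+\eta^2+C(1+\rho)|w|^2.$$
Thus, if $K\ge C\Lambda$,
$$\mathcal E'\le(\chi-\theta\Lambda\mathbf 1)\,\mathcal E+CK\delta\,\mathbf 1\qquad\text{on }(0,T^+).$$
Gronwall's lemma gives (6). ∎

Without nudging, the same computation gives $\mathcal E'\le\chi\mathcal E$ for arbitrary finite-energy initial data. This recovers **weak–strong uniqueness**: a finite-energy weak solution of (2) coincides with a strong solution having the same initial data, as long as the latter exists.

## 3. Bounded solutions are regular

**Proposition 4.** *Let $(r,U)$ be strong on $I=[t_0,t_1]$. If $r$, $|U|$, $|g|$, $|I|$ and $D(t_0)$ are at most $M$, then $\|(r,U)\|_I\le C(M)$.*

### 3.1. Tools

We use three classical facts. Here $L^{-1}$ is the inverse of $L$ with zero Dirichlet data.

**(E) Elliptic estimates** [ADN, DM]. The operator $L^{-1}$ is bounded from $W^{m,s}$ to $W^{m+2,s}$ for $m=-1,0,1$ and $1<s<\infty$. Its Green matrix satisfies $|G(x,y)|\le C|x-y|^{-1}$. Hence, by local Schauder estimates, $|\nabla_x^2G|+|\nabla_x\nabla_yG|\le C|x-y|^{-3}$.

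**(P) Parabolic estimates** [S1, DHP]. Let $c$ be positive and Hölder continuous on $I\times\overline\Omega$. The Dirichlet problem for $\partial_tz-cLz=f$, with initial value vanishing on $\partial\Omega$, has a unique solution satisfying
$$\sup_I\|z\|_{W^{2-2/q,q}}+\|(\partial_tz,\nabla^2z)\|_{L^q(I\times\Omega)}\le C\big(\|z(t_0)\|_{W^{2-2/q,q}}+\|f\|_{L^q(I\times\Omega)}\big).$$
The constant depends only on upper bounds for $|I|$, $1/c$ and a Hölder norm of $c$.

**(X) Local existence** [S2, Dan]. Data with positive density, $D(t_0)<\infty$ and $U(t_0)|_{\partial\Omega}=0$ generate a strong solution on a short interval $I$.

We recall why our hypotheses on $p$ and $L$ suffice for (X). Take $\tilde U$ in a large ball of the solution space in (P), with the given initial and boundary values. Solve the continuity equation with velocity $\tilde U$ for $r$, and then solve $\partial_tU-r^{-1}LU=g-\tilde U\cdot\nabla\tilde U-\nabla P'(r)$. If $I$ is short enough, $r$ and $1/r$ are bounded in $L^\infty_tW^{1,q}\cap C^{1/2}$ independently of the radius, and the right side has $L^q$ norm at most $1$. By (P), the ball, which is compact in $C(I;C^1(\overline\Omega))$, is mapped continuously into itself. Schauder's theorem gives a fixed point.

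The first lemma is a standard logarithmic inequality of the type used in [BKM].

**Lemma 5.** *Let $\mathcal T=\nabla^2L^{-1}$ or $\mathcal T=\nabla L^{-1}\operatorname{div}$. If $|f|\le M$, then $\|\mathcal Tf\|_\infty\le C(M)\log(3+\|\nabla f\|_6)$.*

*Proof.* Fix $x\in\Omega$ and let $h=(3+\|\nabla f\|_6)^{-2}$. Let $\zeta$ be a standard cut-off equal to $1$ on $B(x,h)$ and supported in $B(x,2h)$. The kernel bound gives $|\mathcal T((1-\zeta)f)(x)|\le C\log(1/h)$. Since $\mathcal T$ is bounded on $L^6$ and on $W^{1,6}$, (7) gives
$$\|\mathcal T(\zeta f)\|_\infty^2\le C\|\zeta f\|_6\|\zeta f\|_{W^{1,6}}\le Ch^{1/2}h^{-1/2}=C.\qquad∎$$

The second lemma is the Young–Lyons estimate for linear equations [Y, Ly], proved in the manner of [Dav].

**Lemma 6.** *Let $Y$ be a bounded measurable matrix function on $I$, let $k\ge1$ be bounded and measurable, and let $C_0\ge1$. Suppose that*
$$\Big|\int_\tau^tY\Big|\le C_0\Big(\int_\tau^tk\Big)^{3/5}\qquad\text{whenever }0\le\int_\tau^tk\le1 .$$
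*Then the solution of $\partial_tJ(t,\tau)=Y(t)J(t,\tau)$, $J(\tau,\tau)=\mathbb I$, satisfies $|J(t,\tau)|\le2\exp(C_1\int_\tau^tk)$ for $t\ge\tau$. Here $|\cdot|$ is the operator norm, and $C_1$ depends only on $C_0$.*

*Proof.* Taking $\int_{t_0}^tk$ as the new time, we may assume $k=1$. Let $\Delta(h)$ be the supremum of $|J(t,\tau)-\mathbb I-\int_\tau^tY|$ over $0\le t-\tau\le h$. Bisect an interval and use
$$J_2J_1-\mathbb I=(J_2-\mathbb I)+(J_1-\mathbb I)+(J_2-\mathbb I)(J_1-\mathbb I).$$
This gives $\Delta(2h)\le2\Delta(h)+(C_0h^{3/5}+\Delta(h))^2$ for $h\le1$.

Define $h_0$ by $16C_0h_0^{3/5}=1$. The bound $\Delta(h)\le16C_0^2h^{6/5}$ holds for small $h$, since $\Delta(h)=O(h^2)$. If it holds for some $h\le h_0$, then
$$\Delta(2h)\le36C_0^2h^{6/5}\le16C_0^2(2h)^{6/5}.$$
So it holds for all $h\le h_0$, and $|J|\le2$ on intervals of length at most $h_0$. Multiply these bounds over consecutive intervals. ∎

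### 3.2. Proof of Proposition 4

In this proof, "bounded" means bounded in terms of $M$. Note that $p(r)$ and $p'(r)$ are bounded, since $p$ and $p'$ are nonnegative and non-decreasing.

**Step 1: $\nabla U$ is bounded in $L^2_tL^6$.** As in [SWZ], put $v=L^{-1}\nabla p(r)$ and $z=U-v$. By (E), $\|\nabla v\|_s\le C_s$ for $1<s<\infty$.

We have $\partial_tp(r)=-\operatorname{div}(p(r)U)+(p(r)-rp'(r))\operatorname{div}U$. For a test field $\varphi$ and $\psi=\operatorname{div}L^{-1}\varphi$, it follows that
$$\int\partial_tv\cdot\varphi=-\int\big[p(r)U\cdot\nabla\psi+(p(r)-rp'(r))\,\psi\operatorname{div}U\big].$$
Since $\|\psi\|_{W^{1,s'}}\le C_s\|\varphi\|_{s'}$, this bounds $\|\partial_tv\|_s$ by $C_s(1+\|\nabla U\|_s)$. The momentum equation becomes
$$r\,\partial_tz-Lz=rf,\qquad f:=g-U\cdot\nabla U-\partial_tv,\qquad\|f\|_s+\|\partial_tv\|_s\le C_s(1+\|\nabla z\|_s). \tag{12}$$
Multiplying by $\partial_tz$ gives
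$$\frac d{dt}Q(z)+\int r|\partial_tz|^2\le\int r|f|^2\le C(1+Q(z)).$$
By Gronwall's lemma, $Lz=r(\partial_tz-f)$ is bounded in $L^2_tL^2$. The claim follows from (E) and the embedding $H^1\subset L^6$.

**Step 2: the density.** Let $s\in\{6,q\}$ and $\kappa(t)=1+\|\nabla U(t)\|_s$. We prove:

> $(*)$ If $\kappa$ is bounded in $L^2(I)$, then $\|\nabla r\|_s$ and $\|1/r\|_\infty$ are bounded on $I$.

Put $n(t)=3+\|\nabla r(t)\|_s$ and $k=\kappa+\log n$. Applying $\nabla L^{-1}$ to the momentum equation gives
$$\nabla U=\partial_tA+F=\dot A+B, \tag{13}$$
where
$$A=\nabla L^{-1}(rU),\qquad F=\nabla L^{-1}\big[\operatorname{div}(rU\otimes U+p(r)\mathbb I)-rg\big],\qquad B=F-U\cdot\nabla A .$$
The fields $rU$ and $rU\otimes U+p(r)\mathbb I$ are bounded, and their gradients have $L^s$ norm at most $C(n+\kappa)$. Also $rg$ is bounded. So (E) and Lemma 5 give
$$\|A\|_{W^{1,12}\cap W^{1,s}}+\|F\|_6\le C,\qquad\|\nabla A\|_\infty+\|F\|_\infty\le Ck,\qquad\|\nabla^2A\|_s+\|\nabla F\|_s\le C(n+\kappa).$$
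Consequently
$$\|B\|_\infty\le Ck,\qquad\|\nabla B\|_s\le C(n+\kappa+\kappa k)\le C\kappa^2n . \tag{14}$$

Let $X_t$ be the flow of $U$ starting at $t_0$. It consists of $C^1$ diffeomorphisms of $\overline\Omega$, and it carries the measure $r(t_0)\,dx$ to $r(t)\,dx$. Since the solution is strong, $A$ is Lipschitz in $(t,x)$. Hence (13) can be integrated along almost every trajectory.

Suppose $\tau<t$ and $\omega:=\int_\tau^tk\le1$. The first equality in (13) gives $\|A(t)-A(\tau)\|_6\le C\omega$. The Gagliardo–Nirenberg inequality $\|\cdot\|_\infty\le C\|\cdot\|_6^{3/5}\|\cdot\|_{W^{1,12}}^{2/5}$ then gives
$$\|A(t)-A(\tau)\|_\infty\le C\omega^{3/5}.$$
Moreover, $A(t)$ is bounded in $C^{3/4}(\overline\Omega)$ and $|X_t-X_\tau|\le M\omega$. The second equality in (13) therefore yields
$$\Big|\int_\tau^t\nabla U(t',X_{t'})\,dt'\Big|\le|A(t,X_t)-A(\tau,X_\tau)|+C\omega\le C_0\,\omega^{3/5}.$$
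Thus Lemma 6 applies to $Y=-\nabla U(t,X_t)^\top$, whose propagator is $J(t,\tau)=(\nabla X_t)^{-\top}(\nabla X_\tau)^\top$. With $\Psi(t)=C_1\int_{t_0}^tk$, we get
$$|J(t,\tau)|\le2\exp(\Psi(t)-\Psi(\tau)).$$

Now let $\Theta=\log r+\operatorname{tr}A$, the Dirichlet analogue of a quantity used in [Li, Des]. The trace of (13) and $\dot r=-r\operatorname{div}U$ give $\dot\Theta=-\operatorname{tr}B$. Integrate this along the flow and differentiate in the starting point:
$$(\nabla\Theta)(t,X_t)=J(t,t_0)\nabla\Theta(t_0)-\int_{t_0}^tJ(t,\tau)(\nabla\operatorname{tr}B)(\tau,X_\tau)\,d\tau .$$
Take norms in $L^s(r(t_0)\,dx)$. Since $r\le M$ and $\nabla r=r(\nabla\Theta-\nabla\operatorname{tr}A)$, (14) gives
$$n(t)\exp(-\Psi(t))\le C+C\int_{t_0}^t\kappa^2\,n\exp(-\Psi)\,d\tau .$$
Gronwall's lemma yields $n\le C\exp\Psi$, that is,
$$\log n(t)\le C+C_1\int_{t_0}^t(\kappa+\log n)\,d\tau .$$
A second application of Gronwall's lemma bounds $n$. By (14), $B$ is then bounded in $L^1_tL^\infty$. Hence $\Theta$ is bounded, and so is $\log r$. This proves $(*)$.

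**Step 3: conclusion.** By Step 1, $(*)$ applies with $s=6$. So $1/r$ is bounded, $r$ is bounded in $L^\infty_tW^{1,6}$, and $\partial_tr=-\operatorname{div}(rU)$ is bounded in $L^2_tL^6$. By (7) and Morrey's inequality, $r$ is bounded in $C^{1/4}(I\times\overline\Omega)$.

Apply (P) to (12) on $[t_0,t]$, with $c=1/r$. It gives
$$\|\nabla z(t)\|_q^q\le C+C\int_{t_0}^t\|\nabla z\|_q^q\,d\tau .$$
Thus $\nabla z$, $\nabla U$, $f$ and $\partial_tv$ are bounded in $L^\infty_tL^q$, and all the norms of $z$ in (P) are bounded. Now $(*)$ applies with $s=q$. It bounds $r$ in $L^\infty_tW^{1,q}$, and hence $v$ in $L^\infty_tW^{2,q}$. Since $U=z+v$, the proposition follows. ∎

### 3.3. Proof of Theorem 1

Let $T_*$ be the supremum of the times $t\le T^+$ such that the observed solution is strong on $[T^-,t]$. By (X) and weak–strong uniqueness, $T_*>T^-$. By Proposition 4, its norms on these intervals are uniformly bounded, so it is strong on $[T^-,T_*]$.

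If $T_*<T^+$, (X) extends this strong solution beyond $T_*$. Weak–strong uniqueness identifies the extension with the observed solution, a contradiction. Hence $T_*=T^+$.

Choose $t_0\in[T^-,0]$ with $D(t_0)\le\|{\rm data}\|$. Proposition 4 on $[t_0,T^+]$ bounds $\|(r,U)\|_{[0,T^+]}$ in terms of $\|{\rm data}\|$, and Proposition 3 gives (6). Only an upper bound for $\|{\rm data}\|$ was used, so $C$ can be taken non-decreasing in it. ∎

## Appendix. Γ can be chosen independently of T

The computation in [F] gives a constant independent of $T$, but with $\exp(-\Lambda T/2)$ in place of $\exp(-\Lambda T)$. Theorem 1 already contains that bound. Here we obtain the full exponent: if $K\ge C\Lambda$ and $\delta K\le1$, then
$$\mathcal E(t)\le C\big[\exp(-\Lambda\min\{t,T\})+1/\Lambda\big]\qquad\text{for a.e. }t, \tag{15}$$
with $C$ independent of $T$.

For $\Lambda\le1$ this follows from (6), so let $\Lambda>1$. We only need a better estimate of the last term in (11). Put $j=2/(2+\alpha)\in[\frac23,1)$ and $s=2-j$, and fix $\theta\in(j,1)$.

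Fix $t\in(0,T)$, outside a null set. Let $\varphi$ be $U\cdot w(t)$, truncated to $[-1,1]$ and extended by zero outside $\Omega$. Let $\varphi_*$ be its mollification at scale $1/\Lambda$, and put $W=\Lambda|\varphi-\varphi_*|+|\nabla\varphi_*|$. Then
$$|U\cdot w-\varphi|\le C|w|^2,\qquad W\le C\Lambda,\qquad\|W\|_2^2\le CQ(w).$$
Write $Z=|\rho-r|+|\rho u-rU|$, and decompose
$$(\rho-\sigma)U\cdot w=(\rho-\sigma)(U\cdot w-\varphi)+(r-\sigma)\varphi+(\rho-r)(\varphi-\varphi_*)+(\rho-r)\varphi_*.$$
For the last term, test the equation
$$(\partial_t+\Lambda)(\rho-r)=-\operatorname{div}(\rho u-rU)+\Lambda(\sigma-r)$$
with the fixed function $\varphi_*$, and solve the resulting scalar equation on $(0,t)$. We obtain
$$\begin{aligned}\Lambda\int(\rho-\sigma)U\cdot w\le{}&C\Lambda\int(1+\rho)|w|^2+C\Lambda\big(\eta^2+\exp(-2\Lambda t)\big)\\&+\int Z(t)W+\Lambda\int_0^t\exp(-\Lambda(t-\tau))\int Z(\tau)W\,dx\,d\tau .\end{aligned}$$

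By (9), $\rho^{1+\alpha}\le C(1+e)$. Together with $\rho|w|\le\sqrt{2\rho e}$, this gives $Z\le C(1+e^{1/s})$. Also $W\le C\Lambda^{j/s}W^{2/s'}$. By Young's inequality and (6), for any $\nu>0$ and a.e. $\tau\in(0,T)$,
$$\int Z(\tau)W\le\nu\|W\|_2^2+C_\nu\big(1+\Lambda^j\mathcal E(\tau)\big)\le\nu\|W\|_2^2+C_\nu\big(1+\Lambda^j\exp(-\theta\Lambda\tau)\big).$$
Since $\theta<1$, the exponential average over $\tau$ obeys the same bound with $t$ in place of $\tau$. Moreover,
$$\Lambda^j\exp(-\theta\Lambda t)\le1+\Lambda\exp(-\theta\Lambda t/j),\qquad\Lambda\eta^2\le C.$$
Choose $\nu$ small and $K\ge C\Lambda$. Since $\theta/j<2$, (11) becomes
$$\mathcal E'\le(\chi-\Lambda\mathbf 1)\,\mathcal E+C\,\mathbf 1\big(1+\Lambda\exp(-\theta\Lambda t/j)\big).$$
Since $\theta/j>1$, Gronwall's lemma gives (15). ∎
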